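# Pooled Deviations: Adverse Selection and Flexible Moral Hazard without Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which profiles of output distributions a principal can implement when the agent has a hidden type and takes a hidden action. The only assumption is measurability: costs need not be differentiable, continuous, convex, or finite, and types may have any dimension. A profile is implementable if and only if no population of types can save more in costs, by misreporting and disobeying, than the payment bounds allow the principal to take back. In the model of Castro-Pires, Kattwinkel and Knoepfle, this removes Gâteaux differentiability and the existence of best responses, and replaces generalized integral monotonicity by a pooled version. Pooling cannot be avoided. With $n$ outputs, $n$ types may have to be considered at once, and with a continuum of outputs, countably many may not be enough. When costs are a power of a norm, an interior profile is implementable exactly when on-path marginal cost is nondecreasing in the type.

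**JEL:** D82, D86

## 1 Introduction

A principal who observes neither an agent's ability nor his effort must guard against an agent who lies about the first and then adapts the second. Castro-Pires, Kattwinkel and Knoepfle (2025, henceforth CKK) characterize the mechanisms that deter these double deviations when the agent chooses the distribution of output directly. Their Theorem 1 consists of an envelope formula, first-order conditions for obedience on and off path, and a generalized integral monotonicity (GIM) inequality. Differentiability of costs ties each contract to the distribution it implements, so their theorem also tells us which profiles of distributions are implementable.

That result rests on regularity. Types are one-dimensional. Costs are bounded, convex, weak\*-continuous, smooth in the type, and Gâteaux differentiable wherever the agent may optimize. Every contract must admit a best response. These requirements exclude kinked costs, relative entropy on a continuum of outputs, and the classical model in which only a parametric family of distributions is feasible. Without differentiability, a profile no longer determines the contracts, so there is no single candidate menu on which to check GIM.

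Our main result, Theorem 1, characterizes implementable profiles without any of these requirements. It gives two equivalent conditions, neither of which mentions contracts or off-path recommendations.

The first condition concerns one report at a time. Suppose several types all send that report and choose distributions whose average is the recommended one. Any contract pays this *pool*, on average, what it pays the truthful type. The pool therefore cannot have a lower average of rent plus cost than that type has. If the average distribution differs from the recommendation, the inequality is relaxed by the largest penalty that the payment bounds permit. The theorem says that these inequalities are also sufficient.

The second condition eliminates rents as well. A *plan* tells a population of types what to report and what to do. A profile is implementable exactly when no plan saves more in costs than it exposes to penalties.

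For continuous costs, Theorem 2 shows that finite pools and plans suffice. When payments are unrestricted, only those that the principal cannot detect matter. Corollary 1 is the resulting replacement for CKK's theorem in their own model. Proposition 1 shows how differentiability reduces pools to a single imitator and so leads back to GIM.

We then apply the characterization. Joint convexity makes double deviations irrelevant (Corollary 2). For costs that are a power of a norm, we obtain a necessary and sufficient monotonicity condition that uses only on-path distributions (Proposition 2). Two examples show that the pools in our theorems cannot be made smaller.

**Related literature.** The closest paper is CKK, which builds on Georgiadis, Ravid and Szentes (2024). Theorem 1 is a duality theorem, and the form of its conditions has clear precedents: Rochet (1987) for screening and Hermalin and Katz (1991) for moral hazard. Alon, Dütting and Talgam-Cohen (2021) combine the two by linear programming, for finitely many actions and outputs and a scalar cost per unit of effort. We take the term "deviation plan" from them. Rahman (2011) extends Rochet's theorem to arbitrary type spaces with a correlated signal and applies the extension to moral hazard. The comparison of a deviation's profitability with its detectability is his. Papireddygari and Waggoner (2022) view contracts as supporting hyperplanes of convexified costs. Bergemann, Koh and Morris (2026) characterize honesty and obedience by cyclical monotonicity when rewards condition on actions.

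What is new here, to our knowledge, is an exact characterization for arbitrary Borel costs, with general outputs, payment bounds, and contracts that are Borel functions of output. It cannot be obtained as a limit of finite results: in Example 2, every countable set of types can be served, yet the profile is not implementable. A similar obstacle arises in hypothesis testing without a dominating measure, where Larsson, Ramdas and Ruf (2026) restore duality with finitely additive measures. We keep countable additivity by using Choquet's capacitability theorem, as Kellerer (1984) and Ambrosio, Di Marino and Savaré (2015) do for other dualities. We eliminate rents by the semianalytic dynamic programming of Bertsekas and Shreve (1978).

Proposition 2 is related to the increasing marginal cost condition of Castro-Pires, Chade and Swinkels (2024) and to the moment-based model of Liu (2025). The role of convex rents in Corollary 2 goes back to Laffont and Tirole (1986).

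**Roadmap.** Section 2 sets out the model and Section 3 recalls the benchmarks. Section 4 contains the characterization, Section 5 the applications, and Section 6 a discussion of scope. Proofs not given in the text are in the appendix.

## 2 Model

**Environment.** The set of types $\Theta$ and the set of outputs $X$ are standard Borel spaces. An agent of type $t$ privately chooses a distribution $\nu\in\Delta(X)$ at cost $C(t,\nu)$, where
$$C:\Theta\times\Delta(X)\to[0,\infty]$$
is Borel. An infinite cost marks a distribution as infeasible, so parametric effort models are included.

The agent's utility from money, $u$, is continuous and strictly increasing. We measure pay in utils and identify a wage $w$ with the contract $q=u\circ w$. Writing $\langle q,\nu\rangle=\int q\,d\nu$, the agent's payoff is $\langle q,\nu\rangle-C(t,\nu)$. The symbol $\|\cdot\|$ denotes the total variation norm.

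**Contracts.** *Payment bounds* are functions $a_r(x)\le b_r(x)$, Borel in the report $r$ and the output $x$, with $|a_r|,|b_r|\le\ell(r)$ for some finite Borel function $\ell$. A *menu* is a family of Borel functions $q_r$ with $a_r\le q_r\le b_r$. We do not require measurability in $r$.

A *profile* is a Borel map $t\mapsto\mu_t\in\Delta(X)$ whose on-path cost $c(t):=C(t,\mu_t)$ is finite. A menu *implements* the profile with *rent schedule* $V$ if
$$V(t)=\langle q_t,\mu_t\rangle-c(t)\;\ge\;\langle q_r,\nu\rangle-C(t,\nu)\qquad\text{for all }t,r,\nu. \tag{IC}$$

**The CKK model.** In CKK, $X\subset\mathbb R$ is finite or a compact interval, $\Theta=[\underline\theta,\bar\theta]$, and $C$ is bounded, and convex and weak\*-continuous in $\nu$. The set $\mathcal W$ of feasible wages, which we take to be nonempty, consists of the bounded Borel functions with $\underline w\le w(x)\le x+\bar w$. The limits $\underline w$ and $\bar w$ may be infinite. Thus $w\in\mathcal W$ if and only if, for some large integer $j$, the contract $u\circ w$ lies between
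$$a^j=u(\max\{\underline w,-j\})\quad\text{and}\quad b^j(x)=u(\min\{x+\bar w,j\}). \tag{1}$$
CKK make three further assumptions.

- **A1.** $C(t,\cdot)$ has a continuous Gâteaux derivative at every distribution that is optimal for $t$ under some bounded contract.
- **A2.** $C(\cdot,\nu)$ is continuously differentiable, and its derivative $\partial_\theta C$ is bounded, uniformly in $\nu$, by an integrable function of the type.
- **A3.** Every type has a best response to every $w\in\mathcal W$.

If $X$ is an interval and two constant wages $\alpha<\beta$ are feasible, A3 fails for *every* cost function in this model. To see this, take a dense sequence of distinct points $x_j$. Set $w(x_j)=\beta-(\beta-\alpha)/j$ and $w=\alpha$ elsewhere. Distributions on any tail of the sequence are weak\*-dense, so the supremum of the agent's payoff is $u(\beta)-\min_\nu C(t,\nu)$. It is not attained, because $w<\beta$ everywhere. CKK get around A3 by passing to upper semicontinuous wages when costs increase in first-order stochastic dominance. Our arguments never use off-path best responses.

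## 3 Benchmarks

### 3.1 Pure adverse selection

If the distribution is contractible, a type who reports $r$ must produce $\mu_r$. Incentive compatibility becomes
$$V(r)+c(r)\le V(t)+C(t,\mu_r)\qquad\text{for all }t,r. \tag{TT}$$
With finite costs and unrestricted payments, a solution $V$ exists if and only if no finite cycle of types saves costs by passing their assignments around (Rochet, 1987). Under A2, Theorem 2 of Milgrom and Segal (2002) shows that (TT) implies
$$V(\theta)=V(\underline\theta)-\int_{\underline\theta}^{\theta}\partial_\theta C(s,\mu_s)\,ds. \tag{ENV}$$

### 3.2 Pure moral hazard

Suppose the type is known, payments are unrestricted, and there are finitely many actions and outputs. An action is then implementable if and only if no mixture of actions generates the same output distribution more cheaply (Hermalin and Katz, 1991).

### 3.3 The smooth joint problem

Under A1–A3, CKK show that (IC) is equivalent to four conditions. The first is (ENV). The second says that each contract is at most the Gâteaux derivative of the cost plus a constant, with equality on path. The third is the first-order condition for a best response $\mu_{t,r}$ of type $t$ to the contract for report $r$. The fourth is
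$$\int_r^t\big[-\partial_\theta C(s,\mu_s)+\partial_\theta C(s,\mu_{s,r})\big]\,ds\ge0\qquad\text{for all }t,r. \tag{GIM}$$

## 4 Characterization in the joint problem

For a finite signed measure $\zeta$ on $X$, define the *exposure*
$$\sigma_r(\zeta)=\int b_r\,d\zeta^+-\int a_r\,d\zeta^-.$$
This is the maximum of $\langle q,\zeta\rangle$ over the contracts allowed for report $r$. Hence $\sigma_r(\mu-\nu)$ is the largest penalty that can be attached to producing $\nu$ instead of $\mu$. For a signed measure on $\Theta\times X$, let $\sigma(\zeta)=\int b\,d\zeta^+-\int a\,d\zeta^-$. Both functionals are sublinear. If the bounds are $\pm K$, both equal $K\|\zeta\|$.

To keep integrals finite, let
$$\Theta_n=\{t:\ell(t)\le n,\ c(t)\le n\},\qquad Z_n=\{(t,\nu):t\in\Theta_n,\ C(t,\nu)\le n\}.$$
When costs and $\ell$ are bounded, these sets are the whole space for large $n$.

A *pool* is a finite measure $\lambda$ on pairs $(t,\nu)$ that is concentrated on some $Z_n$. Its aggregate output is $\bar\nu_\lambda=\int\nu\,d\lambda$. It is *exact* for report $r$ if $\bar\nu_\lambda=\mu_r$.

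A *plan* is a finite measure $\pi$ on triples $(r,t,\nu)$ that is concentrated on some $\Theta_n\times Z_n$. The triple means that type $t$ reports $r$ and produces $\nu$. Define
$$S(\pi)=\int[c(t)-C(t,\nu)]\,d\pi,\qquad M_\pi=\int\delta_t\otimes\mu_t\,d\pi,\qquad N_\pi=\int\delta_r\otimes\nu\,d\pi.$$
The number $S(\pi)$ is the plan's cost saving. The measure $M_\pi$ describes the reports and outputs of this population when it is truthful and obedient, and $N_\pi$ describes them under the plan. The plan is *undetectable* if $M_\pi=N_\pi$.

A *candidate* is a function $V:\Theta\to\mathbb R$ that is bounded on each $\Theta_n$ and lower semianalytic, meaning that each set $\{V<y\}$ is analytic. Borel functions are lower semianalytic.

**Theorem 1.** *Fix payment bounds and a profile. The following are equivalent.*

1. ***Implementability:*** *some menu implements the profile.*
2. ***No profitable pool:*** *some candidate $V$ satisfies, for every report $r$ and every pool $\lambda$,*
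$$V(r)+c(r)\le\int[V(t)+C(t,\nu)]\,d\lambda+\sigma_r(\mu_r-\bar\nu_\lambda). \tag{P}$$
3. ***No profitable plan:*** *every plan $\pi$ satisfies*
$$S(\pi)\le\sigma(M_\pi-N_\pi). \tag{D}$$

*Moreover, a candidate is the rent schedule of an implementing menu if and only if it satisfies (P). In that case, for any prior $F$ on $\Theta$, the menu can be chosen jointly Borel in $(r,x)$ outside an $F$-null set of reports.*

Both benchmarks are special cases of (P). The pool with the single atom $(t,\mu_r)$ gives (TT). Exact pools that use only type $r$ give the Hermalin–Katz condition. The interaction between the two frictions lies in the remaining pools, in which different types produce different parts of $\mu_r$.

The theorem also covers payments that are not bounded in advance, because every jointly Borel menu of bounded wages lies within some payment bounds. Indeed, the sets $\{r:\sup_x|w_r(x)|>j\}$ are analytic and have empty intersection. By Novikov's separation theorem (Kechris, 1995, Theorem 28.5), they have Borel supersets with empty intersection. So $\sup_x|w_r(x)|\le j(r)$ for a finite Borel function $j$, and the bounds (1) with $j=j(r)$ apply.

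Continuous costs allow a simpler statement. Call a pool or plan *finite* if it has finite support. An *extended contract* is a Borel function $X\to[-\infty,\infty)$ that is bounded above. It allows unlimited penalties, although rents must remain finite.

**Theorem 2.** *Let $X$ be a compact metric space and $\Theta$ any set. Let $C$ be bounded and weak\*-continuous in $\nu$. No measurability in the type or report is required.*

1. ***Bounded payments.*** *A function $V$ is the rent schedule of an implementing menu if and only if (P) holds for all finite pools. The profile is implementable if and only if (D) holds for all finite plans.*
2. ***Unrestricted payments.*** *A function $V$ is the rent schedule of an implementing menu of extended contracts if and only if, for every $r$,*
$$V(r)+c(r)\le\sum_i\lambda_i[V(t_i)+C(t_i,\nu_i)]\quad\text{whenever }\ \sum_i\lambda_i\nu_i=\mu_r, \tag{P$_0$}$$
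*where the sums are finite and $\lambda_i\ge0$. Such a menu exists if and only if no finite undetectable plan has $S(\pi)>0$. The contracts can be taken upper semicontinuous.*
3. ***Lipschitz costs.*** *If $|C(t,\nu)-C(t,\nu')|\le L\|\nu-\nu'\|$ for all $t,\nu,\nu'$, the contracts in item 2 can be taken real-valued with $\sup q_r-\inf q_r\le2L$.*
4. ***Finite outputs.*** *If $X$ has $n$ points, pools with at most $n$ atoms suffice in (P) and (P$_0$).*

In the CKK model, the envelope formula determines $V$ up to a constant, which makes the condition explicit. Let $\sigma^j$ be the exposure for the bounds (1).

**Corollary 1.** *Consider the CKK model under A2 alone, without A1, A3, or convexity. A family $(\mu_\theta)$ is implementable with rents $V$ by wages in $\mathcal W$ if and only if the following hold.*

1. ***Envelope:*** *$V$ satisfies (ENV).*
2. ***Pooled integral monotonicity:*** *for every report $r$ there is a $j$ such that every finite pool satisfies*
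$$\sum_i\lambda_i\Big\{\int_r^{t_i}\big[-\partial_\theta C(s,\mu_s)+\partial_\theta C(s,\nu_i)\big]ds+C(r,\nu_i)-c(r)\Big\}\ge[V(r)+c(r)]\,\zeta(X)-\sigma^j(\zeta),$$
*where $\zeta=\mu_r-\sum_i\lambda_i\nu_i$.*

**Proof.** (IC) implies (TT) and hence (ENV). Given (ENV), the expression in braces equals $V(t_i)+C(t_i,\nu_i)-V(r)-c(r)$. Since $\zeta(X)=1-\sum_i\lambda_i$, the displayed inequality is (P). Apply item 1 of Theorem 2 with the bounds (1), letting $j$ depend on the report. ∎

For an exact pool the right-hand side is zero, and the left-hand side has two parts. The first is an average of integral monotonicity terms. The second, $\sum_i\lambda_iC(r,\nu_i)-C(r,\mu_r)$, is what it would cost type $r$ to split his own distribution in the same way. With convex costs, the first part may be negative, but by no more than this Jensen gap.

The next result identifies what differentiability contributes. Suppose $C(r,\cdot)$ has a continuous Gâteaux derivative $d_r$ at $\mu_r$. That is, for every $\nu$, the right derivative of $\varepsilon\mapsto C(r,\mu_r+\varepsilon(\nu-\mu_r))$ at zero is $\langle d_r,\nu-\mu_r\rangle$. Define the *canonical contract* by
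$$q_r^\circ=V(r)+c(r)+d_r-\langle d_r,\mu_r\rangle\ \text{ on }\operatorname{supp}\mu_r,\qquad q_r^\circ=-\infty\ \text{ elsewhere.}$$

**Proposition 1.** *In the setting of item 2 of Theorem 2, suppose $d_r$ exists for every $r$. The following are equivalent:*

- *(i) $V$ is the rent schedule of an implementing menu;*
- *(ii) (P$_0$) holds for all pools with two atoms, one of which has type $r$;*
- *(iii) $\langle q^\circ_r,\nu\rangle-C(t,\nu)\le V(t)$ for all $t,r,\nu$.*

The canonical contract is the one prescribed by CKK's on-path obedience condition, with the harshest penalty off the support. Condition (iii) is the inequality that they rewrite as (GIM). The proof obtains it from two-atom pools as the imitator's share tends to zero.

### 4.1 How to use Theorem 1

To show that a profile is not implementable, it is enough to exhibit one plan that violates (D). When rents are known, for instance from (ENV), condition (P) can be checked one report at a time.

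When rents are not known, they can be computed. Let $\mathcal P_n$ be the set of pools on $Z_n$ with mass at most $n$. Set $V_0(r)=\langle b_r,\mu_r\rangle-c(r)$ and
$$V_n(r)=\inf_{\lambda\in\mathcal P_n}\Big\{\int[V_{n-1}(t)+C(t,\nu)]\,d\lambda+\sigma_r(\mu_r-\bar\nu_\lambda)\Big\}-c(r). \tag{2}$$
The sequence decreases to a limit $V^*$. The proof of Theorem 1 shows that the profile is implementable if and only if
$$V^*(r)\ge\langle a_r,\mu_r\rangle-c(r)\qquad\text{for all }r. \tag{3}$$
In that case $V^*$ is the pointwise greatest rent schedule. In particular, an implementable profile is compatible with the participation constraint $V\ge0$ exactly when $V^*\ge0$.

## 5 Applications

### 5.1 When on-path conditions suffice

In this subsection we work in the setting of item 2 of Theorem 2. The first application allows types of any dimension.

**Corollary 2.** *Let $\Theta\subset\mathbb R^d$ be convex. If $V$ satisfies (TT) and $(t,\nu)\mapsto V(t)+C(t,\nu)$ is convex, then the profile is implementable with rents $V$.*

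**Proof.** Take an exact pool and let $\bar t=\sum_i\lambda_it_i$. By Jensen's inequality, the right-hand side of (P$_0$) is at least $V(\bar t)+C(\bar t,\mu_r)$. By (TT), this is at least $V(r)+c(r)$. ∎

Now let $\Theta\subset(0,\infty)$ be a compact interval, and let
$$C(\theta,\nu)=\frac{k(\nu)^\gamma}{\theta^{\gamma-1}},$$
where $\gamma>1$ and $k\ge0$ is convex and weak\*-continuous. Any cost $h(\theta)k(\nu)^\gamma$ with $h$ positive, continuous and strictly decreasing takes this form after types are relabeled.

**Proposition 2.** *If $k(\mu_\theta)/\theta$ is nondecreasing, the profile is implementable. The converse holds if $k(\nu)=|\nu-\nu_0|$ for a seminorm $|\cdot|$ and a baseline distribution $\nu_0$, and each $\mu_\theta$ satisfies $\mu_\theta\ge\varepsilon_\theta\nu_0$ for some $\varepsilon_\theta>0$.*

In the original labels, the condition says that the marginal cost $\gamma h(\theta)k(\mu_\theta)^{\gamma-1}$ is nondecreasing. The seminorm case includes the $\chi^2$-divergence from a full-support baseline on a finite set. It also includes powers of the Wasserstein-1 distance, which need not be Gâteaux differentiable. A weak\*-continuous seminorm is Lipschitz in total variation, so bounded contracts suffice by item 3 of Theorem 2.

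For these multiplicative costs, CKK's Corollary 2 gives a sufficient condition that involves off-path best responses. Their Example 4 gives an exact condition for two outputs. Proposition 2 gives an exact on-path condition for any compact output space.

### 5.2 When large pools are needed

**Example 1 (The bound $n$ is sharp).** Let $X=\{1,\dots,n\}$ with $n\ge2$, and let $\Theta=[0,1]$. Define
$$\kappa_0(\nu)=n\max_x\nu(x),\qquad\kappa_i(\nu)=n\max_{x\ne i}\nu(x)\quad(i=1,\dots,n).$$
Take smooth functions $\psi_i:\Theta\to[0,1]$ with disjoint supports and types $\theta_i$ with $\psi_i(\theta_i)=1$. Set
$$C(\theta,\nu)=\Big(1-\sum_i\psi_i(\theta)\Big)\kappa_0(\nu)+\sum_i\psi_i(\theta)\kappa_i(\nu).$$
This cost satisfies every assumption of CKK except A1. Recommend the uniform distribution to all types. It costs $1$ for everyone, so (TT) forces $V$ to be constant, say zero.

Any $n-1$ types can be served together. Some $\psi_m$ vanishes at all of them, so each of them has $C(\theta,\nu)\ge n\nu(m)$. The contract that pays $n$ at output $m$ and $0$ elsewhere gives each of them at most $0$, and the uniform distribution attains $0$. Hence (P$_0$) holds for every pool with at most $n-1$ atoms.

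Now give weight $1/n$ to each pair $(\theta_i,\delta_i)$. This pool is exact and has zero cost, so it violates (P$_0$). The profile is not implementable. For $n\ge3$, this failure cannot be found by examining two types at a time.

**Example 2 (Countable plans are not enough).** Let $\Theta=X=[0,1]$ and $C(t,\nu)=1-\nu(\{t\})$. This cost is bounded, linear in $\nu$, and jointly lower semicontinuous. Recommend Lebesgue measure to all types, at cost $1$, and take the bounds $a=0$ and $b=1$.

Any countable set of types $T$ is served by the contract $1-\mathbf 1_T$. Under it, type $t\in T$ earns $\nu(\{t\})-\nu(T)\le0$, with equality at Lebesgue measure. Summing incentive constraints shows that every countably supported plan satisfies (D).

Now let $t$ and $r$ be independent and uniform, and let type $t$ produce $\delta_t$. Both $M_\pi$ and $N_\pi$ are uniform on the square, and $S(\pi)=1$. So the profile is not implementable, whatever the bounds. The continuity in Theorem 2 therefore cannot be weakened to lower semicontinuity. The construction adapts the familiar example of testing point masses against the uniform distribution, which Larsson, Ramdas and Ruf (2026) recall.

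## 6 Discussion and concluding remarks

Implementability with hidden types and hidden actions has an exact description that needs no regularity of costs. Regularity determines how many deviators must be considered together. Under Gâteaux differentiability, one imitator per report is enough. With $n$ outputs, $n$ types are enough and may be needed. With continuous costs, finitely many are enough. In general, a continuum may be needed.

The results have limits. As in CKK, menus and recommendations are deterministic. When costs are discontinuous and payments are unrestricted, Theorem 1 asks that (D) hold for *some* bounds. We remove that quantifier only for continuous costs. The implementing menu is incentive compatible for every type, but we establish joint measurability only outside a null set. Finally, the theorems describe the principal's feasible set and do not solve her optimization problem.

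## Appendix A: Main proofs

We use the following standard results.

- **Semianalytic functions** (Bertsekas and Shreve, 1978, Section 7.7). Lower semianalytic functions on standard Borel spaces are universally measurable. The class is closed under sums and countable infima. If $f$ is bounded and lower semianalytic, then $\lambda\mapsto\int f\,d\lambda$ is lower semianalytic. If $f(r,z)$ is lower semianalytic, so is $\inf_zf(r,z)$. When this infimum is finite, $\varepsilon$-minimizers can be selected in a universally measurable way.
- **Jankov–von Neumann selection** (same reference). An analytic subset of a product has a universally measurable selection on its projection.
- **Choquet's theorem** (Kechris, 1995, Theorem 30.13). Let $I$ be a finite, nonnegative, monotone function on all subsets of a compact metric space. Suppose it is continuous along increasing sequences of sets and along decreasing sequences of compact sets. Then $I(A)=\sup\{I(E):E\subset A\text{ compact}\}$ for every analytic $A$.
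- **Minimax** (Fan, 1953). Infimum and maximum commute for a function on a product of convex sets that is affine in each argument and continuous in the maximizer's argument, when the maximizer's set is compact.

### A.1 Existence of one contract

In this subsection $Y$ is a standard Borel space, $a\le b$ are bounded Borel functions on $Y$, and $\sigma$ is the associated exposure.

**Lemma 1.** *Let $\mu$ be a finite measure on $Y$ and let $q_j$ be Borel functions between $a$ and $b$. There is a Borel $q$ between $a$ and $b$ such that $\langle q,\mu\rangle\ge\liminf_j\langle q_j,\mu\rangle$, and $\langle q,\nu\rangle\le\limsup_j\langle q_j,\nu\rangle$ for every finite measure $\nu$.*

**Proof.** A subsequence converges weakly in $L^2(\mu)$. By Mazur's lemma, there are convex combinations $\tilde q_j$ of $q_j,q_{j+1},\dots$ that converge in $L^2(\mu)$. After passing to a subsequence, they converge $\mu$-almost everywhere. Put $q=\liminf_j\tilde q_j$. The first claim follows from bounded convergence and the second from Fatou's lemma. ∎

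**Lemma 2.** *Let $Z$ be a standard Borel space and $z\mapsto\nu_z\in\Delta(Y)$ a Borel map. Let $g:Z\to\mathbb R$ be lower semianalytic and bounded on each of a sequence of Borel sets $Z^n\uparrow Z$. Let $\mu\in\Delta(Y)$ and $p\in\mathbb R$. Suppose that*
$$p\le\int g\,d\lambda+\sigma\Big(\mu-\int\nu_z\,d\lambda\Big)$$
*for every finite measure $\lambda$ concentrated on some $Z^n$. Then there is a Borel $q$ between $a$ and $b$ with $\langle q,\mu\rangle\ge p$ and $\langle q,\nu_z\rangle\le g(z)$ for all $z$.*

**Proof.** By Lemma 1 it suffices to treat each $Z^n$ separately, so assume $g$ is bounded. By the Borel isomorphism theorem, we may take $Y$ to be compact metric.

*Step 1: Normalization.* Write $q=a+(b-a)s$ with $s:Y\to[0,1]$ Borel. Put
$$m_z=(b-a)\nu_z,\quad m_0=(b-a)\mu,\quad g'(z)=g(z)-\langle a,\nu_z\rangle,\quad p'=p-\langle a,\mu\rangle.$$
We need an $s$ with $\langle s,m_0\rangle\ge p'$ and $\langle s,m_z\rangle\le g'(z)$ for all $z$. The hypothesis becomes the case $\alpha=1$ of
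$$\alpha p'\le\int g'\,d\lambda+\Big\|\Big(\alpha m_0-\int m_z\,d\lambda\Big)^+\Big\|. \tag{4}$$
Rescaling $\lambda$ gives (4) for all $\alpha>0$, and continuity gives it for $\alpha=0$.

*Step 2: A set function.* Choose $R$ larger than $\sup(b-a)$ and $\sup|g'|$. Let $K$ be the compact metrizable space of pairs $(m,y)$, where $m$ is a measure on $Y$ of mass at most $R$ and $|y|\le R$. For $E\subset K$, let
$$I(E)=\inf_s\max\Big\{0,\ p'-\langle s,m_0\rangle,\ \sup_{(m,y)\in E}\big[\langle s,m\rangle-y\big]\Big\}.$$
This function is finite and monotone. Suppose $E_j\uparrow E$, and choose $s_j$ within $1/j$ of the infimum for $E_j$. Lemma 1 gives an $s$ whose value on $E$ is at most $\sup_jI(E_j)$. So $I$ is continuous along increasing sequences. Taking $E_j=E$ shows that the infimum is attained.

*Step 3: Compact sets.* For compact $E$, let $D(E)$ be the set of pairs $(\alpha,\Lambda)$ with $\alpha\ge0$, $\Lambda$ a measure on $E$, and $\alpha+\Lambda(E)=1$. This set is compact and convex. Define
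$$\begin{aligned}J(\alpha,\Lambda)&=\inf_s\Big\{\alpha\big[p'-\langle s,m_0\rangle\big]+\int\big[\langle s,m\rangle-y\big]\,d\Lambda\Big\}\\&=\alpha p'-\int y\,d\Lambda-\Big\|\Big(\alpha m_0-\int m\,d\Lambda\Big)^+\Big\|.\end{aligned}$$
By regularity of finite Borel measures, this infimum is unchanged if $s$ is required to be continuous. For continuous $s$, the expression in braces is continuous in $(\alpha,\Lambda)$. Hence $J$ is upper semicontinuous, and
$$I(E)=\max\Big\{0,\ \max_{D(E)}J\Big\}. \tag{5}$$
In (5), "$\ge$" is weak duality, and "$\le$" is the minimax theorem applied to continuous $s$.

Now let $E_j\downarrow E$ be compact. Maximizers of $J$ on $D(E_j)$ have a cluster point, which lies in $D(E)$. Upper semicontinuity and (5) give $I(E)=\inf_jI(E_j)$. So Choquet's theorem applies to $I$.

*Step 4: Conclusion.* The set
$$A=\{(m_z,y):z\in Z,\ g'(z)<y\le R\}$$
is analytic. Let $E\subset A$ be compact and $(\alpha,\Lambda)\in D(E)$. Select, in a universally measurable way, a point $z(m,y)$ with $m_z=m$ and $g'(z)<y$. Let $\lambda$ be the image of $\Lambda$ under this selection. Then $\int m_z\,d\lambda=\int m\,d\Lambda$ and $\int g'\,d\lambda\le\int y\,d\Lambda$. By (4), $J(\alpha,\Lambda)\le0$.

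Thus $I(E)=0$ for every compact $E\subset A$, and Choquet's theorem gives $I(A)=0$. An $s$ attaining this value has the required properties. ∎

### A.2 Proof of Theorem 1

We first record two facts about exposures. Let $\mathcal A$ be a countable algebra that generates the Borel sets of $X$. Then
$$\sigma_r(\zeta)=\sup_{A\in\mathcal A}\langle a_r+(b_r-a_r)\mathbf 1_A,\zeta\rangle,$$
so $(r,\lambda)\mapsto\sigma_r(\mu_r-\bar\nu_\lambda)$ is Borel. Next, suppose $\zeta(dr,dx)=\rho(dr)\zeta_r(dx)$, where $\rho$ is a finite measure on some $\Theta_n$ and $\zeta_r$ is a bounded Borel kernel. Then
$$\sigma(\zeta)=\int\sigma_r(\zeta_r)\,d\rho. \tag{6}$$
Here "$\le$" is immediate. For "$\ge$", choose for each $r$ the first $\varepsilon$-optimal set in $\mathcal A$. Throughout, $\rho\otimes\mu$ denotes the measure $\rho(dr)\mu_r(dx)$.

*Step 1: A candidate is a rent schedule if and only if it satisfies (P).* Suppose a menu implements the profile with rents $V$. Then $\langle q_r,\nu\rangle\le V(t)+C(t,\nu)$, so
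$$V(r)+c(r)=\langle q_r,\bar\nu_\lambda\rangle+\langle q_r,\mu_r-\bar\nu_\lambda\rangle\le\int[V+C]\,d\lambda+\sigma_r(\mu_r-\bar\nu_\lambda). \tag{7}$$

Conversely, assume (P) and fix $r$. Apply Lemma 2 with $Y=X$, $Z^n=Z_n$, $g(t,\nu)=V(t)+C(t,\nu)$, $\mu=\mu_r$ and $p=V(r)+c(r)$. The resulting $q_r$ satisfies $\langle q_r,\nu\rangle\le V(t)+C(t,\nu)$ for all $t,\nu$, and $\langle q_r,\mu_r\rangle\ge V(r)+c(r)$. Taking $(t,\nu)=(r,\mu_r)$ shows that the last inequality is an equality. This is (IC). In particular, item 2 implies item 1.

*Step 2: Condition (3) implies item 2.* By induction, each $V_n$ in (2) is lower semianalytic and bounded on every $\Theta_m$. The zero pool gives $V_1\le V_0$. Since $\mathcal P_n\subset\mathcal P_{n+1}$, induction gives $V_{n+1}\le V_n$.

If (3) holds, then $V^*$ is a candidate. Every pool belongs to $\mathcal P_n$ for all large $n$. Letting $n\to\infty$ in (2), dominated convergence shows that $V^*$ satisfies (P).

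*Step 3: Item 1 implies (3).* Let $U$ be the rent schedule of any implementing menu, measurable or not. Clearly $U\le V_0$. If $U\le V_{n-1}$, then $\langle q_r,\nu\rangle\le V_{n-1}(t)+C(t,\nu)$, and the computation in (7) gives $U\le V_n$. Hence
$$V^*(r)\ge U(r)\ge\langle a_r,\mu_r\rangle-c(r).$$
Together with Steps 1 and 2, this also shows that $V^*$ is the greatest rent schedule.

*Step 4: Item 2 implies item 3.* Rescaling $\lambda$ and taking a limit extends (P) to
$$\alpha[V(r)+c(r)]\le\int[V+C]\,d\lambda+\sigma_r(\alpha\mu_r-\bar\nu_\lambda)\qquad\text{for all }\alpha\ge0. \tag{8}$$
Let $\pi$ be a plan and $\eta$ a finite measure on some $\Theta_n$. Let $\rho$ be the sum of $\eta$ and the report marginal of $\pi$. Write $\eta=\alpha(r)\rho(dr)$ and $\pi=\rho(dr)\lambda_r(dt,d\nu)$. Integrating (8) against $\rho$ and using (6) gives
$$\int[V+c]\,d\eta\le\int[V(t)+C(t,\nu)]\,d\pi+\sigma(\eta\otimes\mu-N_\pi). \tag{9}$$
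Take $\eta$ to be the true-type marginal of $\pi$. Then $\eta\otimes\mu=M_\pi$, the terms in $V$ cancel, and (9) becomes (D).

*Step 5: Item 3 implies (3).* We show by induction on $n$ that, for every plan $\pi$ and every finite measure $\rho$ on some $\Theta_m$,
$$S(\pi)\le\int[V_n+c]\,d\rho+\sigma(M_\pi-N_\pi-\rho\otimes\mu). \tag{10}$$
For $n=0$, this follows from (D), sublinearity of $\sigma$, and the identity $\sigma(\rho\otimes\mu)=\int[V_0+c]\,d\rho$.

Assume (10) for $n-1$, and fix $\pi$, $\rho$ and $\varepsilon>0$. Select pools $\lambda_r\in\mathcal P_n$ that are $\varepsilon$-optimal in (2), in a universally measurable way. After a change on a $\rho$-null set, the selection is Borel. Then $\pi'=\rho(dr)\lambda_r(dt,d\nu)$ is a plan, and (6) gives
$$\int[V_{n-1}+C]\,d\pi'+\sigma(\rho\otimes\mu-N_{\pi'})\le\int[V_n+c]\,d\rho+\varepsilon\rho(\Theta). \tag{11}$$

Let $\rho'$ be the true-type marginal of $\pi'$, so that $M_{\pi'}=\rho'\otimes\mu$. Apply the induction hypothesis to $\pi+\pi'$ and $\rho'$, and move $S(\pi')$ to the right-hand side:
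$$\begin{aligned}S(\pi)&\le\int[V_{n-1}+C]\,d\pi'+\sigma(M_\pi-N_\pi-N_{\pi'})\\&\le\int[V_{n-1}+C]\,d\pi'+\sigma(\rho\otimes\mu-N_{\pi'})+\sigma(M_\pi-N_\pi-\rho\otimes\mu).\end{aligned}$$
Using (11) and letting $\varepsilon\to0$ gives (10) for $n$.

Finally, take $\pi=0$ and $\rho=\delta_r$ in (10). This gives $0\le V_n(r)+c(r)-\langle a_r,\mu_r\rangle$ for every $n$, which is (3). The three items are therefore equivalent.

*Step 6: Joint measurability.* Let $V$ satisfy (P). Put $B_1=\Theta_1$ and $B_n=\Theta_n\setminus\Theta_{n-1}$ for $n\ge2$. For each $n$ with $F(B_n)>0$, let $\eta=F(\cdot\mid B_n)$. Apply Lemma 2 on $Y=B_n\times X$ with

- the measure $\eta\otimes\mu$ and the target $p=\int[V+c]\,d\eta$;
- the index $z=(r,t,\nu)\in B_n\times\bigcup_mZ_m$, with $\nu_z=\delta_r\otimes\nu$ and $g(z)=V(t)+C(t,\nu)$.

The hypothesis of the lemma is (9). We obtain a jointly Borel $q$ with $\langle q_r,\nu\rangle\le V(t)+C(t,\nu)$ for all $r\in B_n$ and all $t,\nu$. In particular $\langle q_r,\mu_r\rangle\le V(r)+c(r)$, while the reverse inequality holds on average under $\eta$. So equality holds $\eta$-almost everywhere. On the remaining $F$-null set of reports, use the contracts from Step 1. ∎

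### A.3 Proof of Theorem 2

Each necessity claim follows by summing finitely many incentive constraints. We prove sufficiency. Given $V$, let
$$G(\nu)=\inf_t\,[V(t)+C(t,\nu)].$$
For a fixed report $r$, write $\mu=\mu_r$ and $p=V(r)+c(r)$. It is enough to find a contract with $\langle q,\mu\rangle\ge p$ and $\langle q,\nu\rangle\le G(\nu)$ for all $\nu$.

*Item 1, given rents.* Inequality (8) holds for finite pools. Its case $\alpha=0$ gives $G(\nu)\ge\langle a_r,\nu\rangle$, so $G$ is bounded. It is also upper semicontinuous.

Apply the Lindelöf property to the open sets $\{G<y\}$ with $y$ rational. This yields types $t_1,t_2,\dots$ such that the continuous functions
$$G_N=\min_{i\le N}\,[V(t_i)+C(t_i,\cdot)]$$
decrease to $G$.

Let $\lambda$ be any finite measure on $\Delta(X)$. Partition $\Delta(X)$ into finitely many Borel cells, each contained in a closed convex set on which $G_N$ varies by at most $\varepsilon$. Move the mass of each cell to its barycenter, and attach to that point a type that attains $G_N$ there. This finite pool has the same aggregate output as $\lambda$. Hence
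$$p\le\int(G_N+\varepsilon)\,d\lambda+\sigma_r(\mu-\bar\nu_\lambda).$$
Let $\varepsilon\to0$ and $N\to\infty$. Lemma 2, with $Z=\Delta(X)$ and $g=G$, now supplies the contract.

*Item 1, existence of rents.* View (8), over all finite pools, as a system of linear inequalities in $V$. Each inequality involves finitely many coordinates. The system includes $\langle a_r,\mu_r\rangle\le V(r)+c(r)\le\langle b_r,\mu_r\rangle$ for every $r$. By Tychonoff's theorem, it has a solution if every finite subsystem does.

Suppose a finite subsystem has no solution. By Farkas' lemma, some nonnegative combination of its inequalities has no terms in $V$ and is false. Absorb the multipliers into the data $(r_l,\alpha_l,\lambda_l)$ of these inequalities, and let $\pi=\sum_l\delta_{r_l}\otimes\lambda_l$. Because $V$ cancels, the true-type marginal of $\pi$ is $\sum_l\alpha_l\delta_{r_l}$. Because the combination is false,
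$$S(\pi)>\sum_l\sigma_{r_l}(\alpha_l\mu_{r_l}-\bar\nu_{\lambda_l})\ge\sigma(M_\pi-N_\pi).$$
This contradicts (D).

*Item 2, existence of rents.* The system (P$_0$) is invariant under adding a constant to $V$. Its one-atom inequalities give $|V(t)-V(r)|\le\sup C$. So we may fix one coordinate at zero and use Tychonoff's theorem again. Applied to exact pools, the same Farkas argument produces a finite plan with $M_\pi=N_\pi$ and $S(\pi)>0$ whenever a finite subsystem has no solution.

*Item 2, given rents.* Since $V$ is bounded, $|G|\le B$ for some $B$. For nonnegative $f\in L^\infty(\mu)$, let
$$\varphi(f)=\inf\Big\{\sum_i\lambda_iG(\nu_i):\ \lambda_i\ge0,\ \sum_i\lambda_i\nu_i=f\mu\Big\},$$
where the sums are finite. This function is sublinear and satisfies $|\varphi(f)|\le B\langle f,\mu\rangle$. By (P$_0$) and $G(\mu)\le p$, we have $\varphi(1)=p$.

The constant $1$ is an interior point of the positive cone, and $\varphi$ is bounded near it. So $\varphi$ has a subgradient $T\in L^\infty(\mu)^*$ at $1$. By homogeneity, $T(1)=p$ and $T\le\varphi$ on the cone.

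We claim that $T$ is countably additive. Suppose $\mu(A_j)\to0$. Then $T(\mathbf 1_{A_j})\le B\mu(A_j)\to0$. By continuity of $C(r,\cdot)$, also
$$T(\mathbf 1_{A_j})=p-T(\mathbf 1_{A_j^c})\ge p-\mu(A_j^c)\big[V(r)+C(r,\mu(\cdot\mid A_j^c))\big]\to0.$$
The claim follows. Thus $T$ has a density $\tilde q\in L^1(\mu)$ with $\tilde q\le B$ and $\langle\tilde q,\mu\rangle=p$. Moreover, $\langle\tilde q,\nu\rangle\le G(\nu)$ for every $\nu$ with a bounded density with respect to $\mu$.

To handle all other $\nu$, define
$$q(x)=\inf_{O\ni x\text{ open}}\ \operatorname*{ess\,sup}_O\tilde q,$$
where the essential supremum is taken under $\mu$ and equals $-\infty$ on a null set. The function $q$ is upper semicontinuous and at most $B$. Using a countable base, $q\ge\tilde q$ $\mu$-almost everywhere. Hence $\langle q,\mu\rangle\ge p$.

Fix $\nu$ with $\langle q,\nu\rangle>-\infty$, and fix $\delta>0$. Partition $X$ into finitely many Borel sets $A_i$ of diameter less than $\delta$. Whenever $\nu(A_i)>0$, choose $x_i\in A_i$ with $q(x_i)\ge\sup_{A_i}q-\delta$. Let $H_i$ be the set of points within distance $\delta$ of $x_i$ at which $\tilde q>q(x_i)-\delta$. By the definition of $q$, $\mu(H_i)>0$.

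The distribution $\nu_\delta=\sum_i\nu(A_i)\,\mu(\cdot\mid H_i)$ has a bounded density, and it converges weak\* to $\nu$ as $\delta\to0$. For every type $t$,
$$\langle q,\nu\rangle-2\delta\le\langle\tilde q,\nu_\delta\rangle\le V(t)+C(t,\nu_\delta).$$
Letting $\delta\to0$ gives $\langle q,\nu\rangle\le G(\nu)$.

*Item 3.* Let $x^*$ maximize the contract $q$ just constructed, and put $\hat q=\max\{q,\ q(x^*)-2L\}$. Then $\langle\hat q,\mu\rangle\ge p$. Given $\nu$, let $A=\{q<\hat q\}$, and obtain $\nu'$ by moving the mass $\nu(A)$ from $A$ to $x^*$. Then
$$\langle q,\nu'\rangle=\langle\hat q,\nu\rangle+2L\nu(A)\qquad\text{and}\qquad C(t,\nu')\le C(t,\nu)+2L\nu(A).$$
Hence $\langle\hat q,\nu\rangle-C(t,\nu)\le\langle q,\nu'\rangle-C(t,\nu')\le V(t)$.

*Item 4.* Fix the atoms and the aggregate output of a finite pool. The nonnegative weights that produce this aggregate form a polytope defined by $n$ equations. The linear function $\sum_i\lambda_i[V(t_i)+C(t_i,\nu_i)]$ is minimized at a vertex, which has at most $n$ positive coordinates. So if a pool violates the inequality, one with at most $n$ atoms does too. ∎

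### A.4 Proof of Proposition 1

Theorem 2 shows that (i) implies (ii). Since $\langle q_r^\circ,\mu_r\rangle=V(r)+c(r)$, (iii) implies (i).

Assume (ii). Write $\mu=\mu_r$ and $p=V(r)+c(r)$. Take a distribution $\nu\le K\mu$ for some $K\ge1$. For $0<\eta\le1/K$, the measure $\nu_\eta=\mu+\eta(\mu-\nu)$ is a distribution, and $\mu=(\eta\nu+\nu_\eta)/(1+\eta)$. Applying (P$_0$) to the atoms $(t,\nu)$ and $(r,\nu_\eta)$ gives
$$V(t)+C(t,\nu)\ge p-\frac{C(r,\nu_\eta)-C(r,\mu)}{\eta}.$$
As $\eta\to0$, the right-hand side tends to $p+\langle d_r,\nu-\mu\rangle=\langle q^\circ_r,\nu\rangle$.

Such distributions $\nu$ are weak\*-dense in $\Delta(\operatorname{supp}\mu)$, and both $d_r$ and $C(t,\cdot)$ are continuous. So (iii) holds on $\Delta(\operatorname{supp}\mu)$. For any other $\nu$, $\langle q_r^\circ,\nu\rangle=-\infty$. ∎

## Appendix B: Proofs for applications

### B.1 Proof of Proposition 2

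Write $\rho(\theta)=k(\mu_\theta)/\theta$ and $v(\theta)=(\gamma-1)\rho(\theta)^\gamma$.

*Sufficiency.* Suppose $\rho$ is nondecreasing, and let $V(\theta)=\int_{\underline\theta}^\theta v(s)\,ds$. Then $V$ is convex, with subgradient $v(r)$ at $r$. The function $t\mapsto C(t,\mu_r)$ is convex, with derivative $-v(r)$ at $r$. Their sum is therefore minimized at $t=r$, which is (TT).

The function $(y,t)\mapsto y^\gamma t^{1-\gamma}$ is convex, and it is nondecreasing in $y\ge0$. Since $k$ is convex, $C$ is jointly convex. Corollary 2 applies.

*Necessity.* Let a menu implement the profile with rents $V$. By (TT), $|V(t)-V(r)|\le\sup_\nu|C(t,\nu)-C(r,\nu)|$, so $V$ is continuous.

Fix $r$ and let $\nu^s=\nu_0+s(\mu_r-\nu_0)$. Since $\mu_r\ge\varepsilon_r\nu_0$, this is a distribution for all $s$ near $1$, and $\langle q_r,\nu^s\rangle$ is finite and affine in $s$. Type $r$ produces $\nu^s$ at cost $s^\gamma r\rho(r)^\gamma$. Because he finds $s=1$ optimal,
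$$\langle q_r,\nu^s\rangle=V(r)+r\rho(r)^\gamma+\gamma r\rho(r)^\gamma(s-1).$$
A type $t$ near $r$ can report $r$ and choose $s=t/r$, at cost $t\rho(r)^\gamma$. Therefore
$$V(t)\ge V(r)+v(r)(t-r)\qquad\text{for all }t\text{ near }r. \tag{12}$$

This forces $V$ to be convex. Otherwise $V$ exceeds one of its chords somewhere. Let $r$ be the largest maximizer of $V$ minus that chord; it lies strictly between the chord's endpoints. By (12), the difference has a local affine minorant that touches it at $r$. Because $r$ is a maximizer, this minorant is constant. The difference then also attains its maximum just to the right of $r$, a contradiction.

For a convex function, (12) makes $v(r)$ a subgradient at $r$. So $v$ is nondecreasing, and hence so is $\rho$. ∎
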